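\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sX{\mathsf{X}}
\def\sE{\mathsf{E}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\sP{\mathsf{P}}
\def\sXE{\mathsf{XE}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\res{\mathrm{res}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Action integral and sectoral normalization\\ in confluent Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

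\begin{document}
\maketitle

\begin{abstract}
\noindent
This note gives a short proof of Klime\v{s}'s theorem of formal and sectoral normalization for planar time-dependent Hamiltonian systems in which two regular singular points merge. The normalizing map comes from a single contraction, where the resonant differential equation is replaced by the conservation of the action integral. The same contraction produces the formal and the sectoral transformation, and the Schwarz lemma compares them. One clause of the original statement, the analyticity of a certain coefficient in the parameter, is shown to be false and is replaced by Borel summability.
\end{abstract}

\section{Introduction}

Let $H(y,x,\epsilon)$ be a holomorphic germ at the origin of $\C^2\times\C\times\C$ such that $y=0$ is a Morse point of $H(\cdot,0,0)$. Our object is the family of systems
\begin{equation}\label{eq:system}
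x(x-\epsilon)\frac{dy}{dx}=X_H(y,x,\epsilon),\qquad
X_H=\big(\tfrac{\partial H}{\partial y_2},-\tfrac{\partial H}{\partial y_1}\big),
\end{equation}
whose regular singularities $x=0$ and $x=\epsilon$ become one irregular singularity at $\epsilon=0$. Klime\v{s} \cite[Theorem 14]{K} showed that \eqref{eq:system} is conjugate to an integrable model, both formally and over spiraling domains attached to the two singular points, and that the two conjugacies are related by a Laplace integral. This theorem underlies his description of the non-linear Stokes phenomenon of the fifth Painlev\'e equation \cite{KPV}.

The only earlier proof we know is the original one. It imports a ramified center manifold from \cite{KBL}, where it is built by means of unfolded Borel--Laplace transformations. It then diagonalizes the linear part through Riccati equations, solves two kinds of differential equations for the higher Taylor coefficients, and applies a majorant lemma. The factorial estimates and the Laplace formula also rest on \cite{KBL}.

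The proof in Section~\ref{sec:proof} uses no result of \cite{K} or \cite{KBL}. It is based on two observations.
\begin{itemize}
\item[--] The resonant differential equation need not be solved. It follows from the other equations once the action integral is prescribed, and that is an algebraic condition. What remains is one contraction, which treats all orders in $y$ together, center manifold and linear part included.
\item[--] This contraction works over any Banach algebra of coefficients on which the operators $x(x-\epsilon)\partial_x+k$, $k\in\Z\smallsetminus\{0\}$, have inverses of norm $O(1/|k|)$. Gevrey series form one such algebra, and bounded sectoral functions another. A truncation of the formal fixed point is nearly a sectoral fixed point, and this gives the summability with no analysis in the Borel plane.
\end{itemize}
Two classical results are quoted: the Nevanlinna--Sokal theorem, and Siegel's normal form, which enters the definition of the model. The latter is also a special case of our argument (Remark~\ref{rem:siegel}).

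The statement in \cite{K} needs one correction. The coefficient called $\psi^{(1)}$ there is asserted to be analytic in $\epsilon$, and Section~\ref{sec:example} gives a linear system for which this is impossible. We prove that it is Borel summable, and that it is analytic whenever the system allows it (Remark~\ref{rem:sharp}). All the other assertions are proved in full generality.

\subsection*{Acknowledgment of sources}
Treating the frequency of the normal form as an unknown is Siegel's device \cite{SM}, and is used in \cite{K}. Also from \cite{K} come the factor $x(x-\epsilon)$ in the ansatz, the use of Liouville's formula and the final rotation in \eqref{eq:Psi}. The strips in the time plane are those of \cite{KBL}. Solving an equation up to a counterterm and then showing that the counterterm vanishes is familiar from KAM theory \cite{Mo}. Action integrals over an invariant family of loops are the basis of Kruskal's theory of adiabatic invariants \cite{Kr,BS}.

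\section{The prenormal form and the model system}

We write
\[
p=x(x-\epsilon),\quad p'=2x-\epsilon,\quad D=p\,\partial_x,\quad
\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\quad
h=u_1u_2,\quad \cE=u_1\partial_{u_1}-u_2\partial_{u_2}.
\]
A change of coordinates $y=\Psi(u,x,\epsilon)$ is \emph{transversely symplectic} if $\det\partial_u\Psi=1$.

\begin{theorem}[Siegel \cite{SM}, see also \cite{V}]\label{thm:siegel}
There is a transversely symplectic analytic germ $y=\Phi(v,x,\epsilon)$ such that $H\circ\Phi=G(v_1v_2,x,\epsilon)$ for some analytic germ $G$.
\end{theorem}

Fix any such $\Phi$. The \emph{formal invariant} $\chi=\chi^{(0)}(h,\epsilon)+x\chi^{(1)}(h,\epsilon)$ is the remainder of $\partial_hG$ modulo $p$, and the \emph{model system} is
\begin{equation}\label{eq:model}
p\,\frac{du}{dx}=\chi(h,x,\epsilon)\,\sigma u .
\end{equation}
Put $\lambda(x,\epsilon)=\chi(0,x,\epsilon)$. After dividing $x$ and $\epsilon$ by $\lambda(0,0)\ne0$, we may assume that $\lambda(0,0)=1$.

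In the coordinate $v$, the system \eqref{eq:system} takes the \emph{prenormal form}
\begin{equation}\label{eq:prenormal}
p\,\frac{dv}{dx}=X(v):=\chi(v_1v_2,x,\epsilon)\,\sigma v+p\,f(v,x,\epsilon),
\end{equation}
with $f$ analytic. The field $\partial_x+X_H/p$ preserves the form $dx\wedge dy_1\wedge dy_2=dx\wedge dv_1\wedge dv_2$. Hence $X$ has zero divergence in $v$, and $X=X_{\tilde H}$ for an analytic germ $\tilde H$.

\section{The normalization theorem}

\begin{definition}[Spiraling domains]\label{def:X}
Let $0<\eta<\frac\pi4$ and $0<\delta_\epsilon\ll\delta_x$, and let $\sE_\pm$ be the sector $\{|\epsilon|<\delta_\epsilon,\ |\arg(\pm\epsilon)|<\pi-2\eta\}$, vertex included. For $\epsilon\in\sE_\pm$, the ramified domain $\sX_\pm(\epsilon)$ is swept by those real trajectories of the fields
\[
e^{i\omega}\tfrac{p}{\lambda}\,\partial_x,\qquad
|\omega|<\tfrac\pi2-\eta,\quad |\omega+\arg(\pm\epsilon)|<\tfrac\pi2-\eta,
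\]
which stay in $|x|<\delta_x$ for all time. The last inequality is omitted if $\epsilon=0$.\footnote{In \cite{K} it is printed with $\omega-\arg(\pm\epsilon)$. As the eigenvalue at $x=\epsilon$ is $e^{i\omega}\epsilon/\lambda$, the sign above is the one that makes the singular points attractive and repulsive in the way described there.} We put $\sXE_\pm=\{(x,\epsilon):\epsilon\in\sE_\pm,\ x\in\sX_\pm(\epsilon)\}$.
\end{definition}

The sheets of these domains are separated by the time coordinate $t$, in which $D=\partial_t$:
\[
x=\frac{\epsilon}{1-e^{\epsilon t}},\ \text{ of period }\ T=\pm\frac{2\pi i}{\epsilon},
\qquad\text{and}\qquad x=-\frac1t\ \text{ if }\epsilon=0 .
\]
We always take $\delta_x$ so small that $|\arg\lambda|<\frac\eta4$. A non-constant trajectory then moves in the $t$-plane in a direction within $\frac\eta4$ of $\omega$, so it crosses the line $\R T$ exactly once. The domain $\sX_\pm(\epsilon)$ consists of the lifts that cross between $0$ and $T$, with the points $x=0,\epsilon$ adjoined. For $\epsilon=0$ it consists of two petals, formed by the trajectories that cross $i\R$ above and below $0$.

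For a point $q=(t,\epsilon)$ we write $|q|=\max(|x|,|\epsilon|)$. The multiplication $(x,\epsilon)\mapsto(zx,z\epsilon)$ lifts to $z\cdot q=(t/z,z\epsilon)$. For $|\theta|<\frac\pi2$, let $\mathbf S_\theta$ be the circle $\re(e^{i\theta}/z)=\cos\theta$; it passes through $0$ and $1$.

\begin{theorem}[Formal and sectoral normalization]\label{thm:main}
For every $\eta$ there are a polydisc $\sU\subset\C^2$ centered at $0$ and constants $\delta_x,\delta_\epsilon,C,L>0$ with the following properties.

\smallskip\noindent\textbf{(i)}
The system \eqref{eq:system} is conjugated to \eqref{eq:model} by a formal transversely symplectic transformation, independent of $\eta$,
\begin{equation}\label{eq:hatPsi}
\hat\Psi=\psi^{(0)}(u,\epsilon)+x\,\hat\psi^{(1)}(u,\epsilon)+p\sum_{k,l\ge0}\tilde\psi^{(kl)}(u)\,x^k\epsilon^l,
\qquad \hat\psi^{(1)}=\sum_{l\ge0}\psi^{(1)}_l(u)\,\epsilon^l .
\end{equation}
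Here $\psi^{(0)}$ is analytic in $(u,\epsilon)$, and the other coefficients are analytic on $\sU$, where
\[
|\tilde\psi^{(kl)}|\le CL^{k+l}(k+l)!,\qquad |\psi^{(1)}_l|\le CL^l\,l! .
\]

\noindent\textbf{(ii)}
It is also conjugated to \eqref{eq:model} by a transversely symplectic transformation $\Psi_\pm$ which is uniformly continuous on $\sU\times\sXE_\pm$, analytic in the interior, and equal to $\psi^{(0)}$ at $x=0$. As $\epsilon\to0$ along a ray, $\Psi_\pm(u,x,\epsilon)\to\Psi_\pm(u,x,0)$ uniformly on compact subsets of the limit of the domains $\sX_\pm(\epsilon)$.

\smallskip\noindent\textbf{(iii)}
The series $\hat\psi^{(1)}$ has a Borel sum $\psi^{(1)}_\pm$ on $\sE_\pm$. Let $\tilde\Psi=\sum\tilde\psi^{(kl)}(u)\,x^k\epsilon^l/(k+l)!$. Whenever $\mathbf S_\theta\cdot(x,\epsilon)\subseteq\sXE_\pm$,
\begin{equation}\label{eq:laplace}
\Psi_\pm(u,x,\epsilon)=\psi^{(0)}(u,\epsilon)+x\,\psi_\pm^{(1)}(u,\epsilon)
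+p\int_0^{+\infty e^{i\theta}}\tilde\Psi(u,sx,s\epsilon)\,e^{-s}\,ds,
\end{equation}
where $\tilde\Psi$ is continued analytically along the ray, and the last term is omitted if $p=0$. On the two petals, $\Psi_\pm(u,x,0)$ is the pair of Borel sums of $\hat\Psi(u,x,0)$. A $(\partial_u,\partial_x,\partial_\epsilon)$-differential relation with meromorphic coefficients holds for $\Psi_\pm$ if and only if it holds for $\hat\Psi$.
\end{theorem}

This is \cite[Theorem 14]{K}, except that $\hat\psi^{(1)}$ is there said to converge. (The factor $C$, absent there, matters only for $k=l=0$.) For $\epsilon=0$ and $\chi^{(0)}$ constant, the normalization goes back to Takano \cite{T83,T90}; Bittmann \cite{B} treats a related class of doubly resonant saddle-nodes. For linear families, see Lambert and Rousseau \cite{LR}.

\section{Divergence of $\hat\psi^{(1)}$ in a traceless linear system}\label{sec:example}

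\begin{proposition}\label{prop:example}
For $H=y_1y_2+\frac14\big(xy_2^2-(x-\epsilon)y_1^2\big)$, no formal normalization of the form \eqref{eq:hatPsi} has both $\psi^{(0)}$ and $\hat\psi^{(1)}$ analytic.
\end{proposition}

\begin{proof}
The system is linear with eigenvalues $\pm\sqrt{1+p/4}$, so $\chi=\pm1$. Let $(a,b)\in\C[[x,\epsilon]]^2$ be the coefficient of $u_1$ in a normalization (of $u_2$, if $\chi=-1$). The conjugacy equation gives
\[
p\,\partial_xa=\tfrac12xb,\qquad p\,\partial_xb=\tfrac12(x-\epsilon)a-2b .
\]
Thus $b=2(x-\epsilon)\partial_xa$, and $a(0,0)\neq0$ by invertibility. Eliminating $b$,
\[
x\,\partial_x\big((x-\epsilon)\partial_xa\big)+2\partial_xa=\tfrac14a .
\]
Write $a=\sum a_n(\epsilon)x^n$, $c=-2/\epsilon$ and $g_n(c)=\epsilon^na_n/a_0$. Then $g_0=1$ and $g_{n+1}=\frac{n^2-1/4}{(n+1)(n+c)}\,g_n$. It follows that $g_n(c+1)=\frac{c}{c+n}g_n(c)$, and therefore
\[
c^2g_n(c)-(c^2-\tfrac14)g_n(c+1)=c\,\big(ng_n(c)-(n+1)g_{n+1}(c)\big).
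\]
Summing over $n$, the series $g=a(\epsilon,\epsilon)/a(0,\epsilon)=\sum g_n\in\C[[1/c]]$ satisfies
\[
\frac{g(c+1)}{g(c)}=\frac{c^2}{c^2-1/4}.
\]
If $\psi^{(0)}$ and $\hat\psi^{(1)}$ were analytic, $g$ would converge near $c=\infty$. The relation would continue it meromorphically to $\C$, so it would be rational. The orders of the left side at the integers would then add up to $0$. On the right side they add up to $2$.
\end{proof}

By Gauss's formula, $g$ is the Stirling series of $\Gamma(c)^2/\big(\Gamma(c-\frac12)\Gamma(c+\frac12)\big)$. Such quotients are well known in the confluence of hypergeometric equations \cite{KH}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\eta$ and the sign $\pm$, and put $M=1/\sin\frac\eta2>2$. The following criterion is needed only at the very end.

\begin{theorem}[Nevanlinna--Sokal \cite{S}]\label{thm:NS}
Let $g$ be holomorphic in a disc $\{\re(e^{i\theta}/z)>c\}$, $c>0$, and suppose that $|g(z)-\sum_{n<N}g_nz^n|\le CL^NN!\,|z|^N$ there for all $N$. Then $\tilde g(s)=\sum g_ns^n/n!$ continues analytically along $e^{i\theta}\R^+$, and $g(z)=\frac1z\int_0^{+\infty e^{i\theta}}\tilde g(s)e^{-s/z}ds$ throughout the disc.
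\end{theorem}

\subsection{Step 1: Two algebras of coefficients}

{\itshape We define a formal and a sectoral Banach algebra $\cA$, each with the following property: for $k\in\Z\smallsetminus\{0\}$ and $g\in\cA$,}
\begin{equation}\label{eq:R}
(D+k)a=g\ \text{ has exactly one solution }a\in\cA,\ \text{ and }\ \|a\|\le\tfrac{M}{|k|}\|g\| .
\end{equation}

\paragraph{The formal algebra.}
For $0<\rho\le\frac14$, let $\cG$ consist of the series $\sum a_{kl}x^k\epsilon^l$ with finite norm $\sum|a_{kl}|\rho^{k+l}/(k+l)!$. It is a Banach algebra because $(m+n)!\ge m!\,n!$. From $D(x^k\epsilon^l)=k(x-\epsilon)x^k\epsilon^l$ we get $\|D\|\le2\rho\le\frac12$, and the Neumann series gives \eqref{eq:R}.

\paragraph{The sectoral algebra.}
Let $r>0$, and let $\epsilon$ be zero or satisfy $|\epsilon|<r/M$ and $|\arg(\pm\epsilon)|<\pi-\eta$. Call $\omega$ \emph{allowed} if $|\omega|$ and $|\omega+\arg(\pm\epsilon)|$ are at most $\frac\pi2-\frac\eta2$, and consider the strips
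\begin{equation}\label{eq:strip}
\tfrac1r\le\im(e^{-i\omega}t)\le\im(e^{-i\omega}T)-\tfrac1r,\qquad\omega\text{ allowed}.
\end{equation}
For $\epsilon=0$ we omit the conditions involving $\arg\epsilon$ or $T$. For a given $\epsilon$ all these strips have a common interior point $t_*$. It is $T/2$, since $\im(e^{-i\omega}T)\ge2\pi/(M|\epsilon|)$; for $\epsilon=0$ take $t_*=2iM/r$.

The pairs $(t,\epsilon)$ with $t$ in one of the strips form the first chart of a space $\Omega_r$. The second chart, needed only for the second petal, consists of the pairs $(-t,\epsilon)$. It is glued to the first over $\epsilon\ne0$ by $t\mapsto t-T$, and all arguments are the same in both. Let $\Omega_r^\circ$ be the part where \eqref{eq:strip} holds strictly for some allowed $\omega$. We define $\cB_r$ as the algebra of bounded continuous functions on $\Omega_r$ that are holomorphic on $\Omega_r^\circ$ (in $t$ alone where $\epsilon=0$), with the supremum norm.

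\begin{lemma}\label{lem:domain}
\textup{(a)} On $\Omega_r$ one has $|q|<3r$.

\noindent\textup{(b)} The algebra $\cB_r$ satisfies \eqref{eq:R}, and $Ig=\int_0^xg\,dx$ is an operator on $\cB_r$ of norm at most $\pi^2Mr$. Both $(D+k)^{-1}$ and $I$ commute with restriction to a smaller $r$.

\noindent\textup{(c)} Let $K=4/\sin^2\frac\eta4$. Every $q\in\sXE_\pm$ with $p\neq0$ lies in $\Omega^\circ_{K|q|}$.
\end{lemma}

\begin{proof}
(a) Let $d$ be the distance from $t$ to $\Z T$ (to $0$, if $\epsilon=0$). Parametrize a line of a strip by $t=t_1+se^{i\omega}$ with $t_1\in[0,T]$ (with $t_1\in i\R$, if $\epsilon=0$). Since $p=\epsilon^2/(4\sinh^2\frac{\epsilon t}2)$ and $|\sinh z|\ge\frac2\pi\operatorname{dist}(z,\pi i\Z)$, we have
\begin{equation}\label{eq:p}
|p|\le\frac{\pi^2}{4d^2},\qquad d\ge\max\Big(\frac1r,\frac{|s|}M\Big).
\end{equation}
In particular $|x|\le|\epsilon|+|p|^{1/2}<3r$.

(b) On each strip put
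\[
(D+k)^{-1}g=\int_{t-\operatorname{sgn}(k)\infty e^{i\omega}}^{t}e^{k(\tau-t)}g\,d\tau,
\qquad Ig=\int_{t\pm\infty e^{i\omega}}^{t}p\,g\,d\tau ;
\]
the second path starts at $x=0$. The bounds follow from $\cos\omega\ge1/M$ and from \eqref{eq:p}. Uniqueness in \eqref{eq:R} holds because $e^{-kt}$ is unbounded.

By Cauchy's theorem, the values of these integrals at $t_*$ do not depend on $\omega$. The functions obtained on two strips solve the same linear differential equation, so they agree on the convex intersection. Near a point of $\Omega_r^\circ$ with $\epsilon\neq0$ a single $\omega$ can be used, which gives holomorphy in $(t,\epsilon)$. If $q_n\to q$ in a chart, then along a subsequence their directions tend to an allowed direction whose strip contains $q$. Dominated convergence then gives continuity.

(c) From $1/|x|\le(e^{|\epsilon|d}-1)/|\epsilon|$ we get $d\ge1/(2|q|)$. The trajectory through $t$ crosses $]0,T[$ at some $t_1$, so $t$ and $t_1$ lie on a line whose direction is within $\frac\eta4$ of $\omega$. Put $\ell=\sin\frac\eta4/(4|q|)<|T|/2$. If $t_1$ is closer than $\ell$ to an end of the segment, slide it along the segment to distance $\ell$. In that case $|t-t_1|\ge1/(4|q|)$, so the line through $t$ and $t_1$ turns by less than $\frac\eta4$. The resulting line has an allowed direction, and it passes between $0$ and $T$ at distance at least $\ell/M>1/(K|q|)$ from both. For $\epsilon=0$, replace the segment by a half of $i\R$.
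\end{proof}

\subsection{Step 2: The contraction}

{\itshape Over $\cA=\cG$ or $\cB_r$, we look for $v=\Theta(u)=u+p\,\phi(u)$ conjugating \eqref{eq:prenormal} to a system $p\frac{du}{dx}=\alpha\,\sigma u$ with $\alpha=\chi(h)+p\,\beta(h)$. We solve the conjugacy equation up to a term $\gamma(h)u$, and prescribe the action of $\Theta$ instead.}

\medskip
Series $g=\sum g_mu^m$, $m=(m_1,m_2)$, with coefficients in $\cA$ form a Banach algebra under the norm $\|g\|=\sum\|g_m\|$. For vectors we add the norms of the components. We also write $\|g\|_3=\sum3^{m_1+m_2}\|g_m\|$.

Given $\kappa>0$, we may assume that for some $B>0$
\begin{equation}\label{eq:small}
\|\chi-1\|_3\le\kappa,\qquad\|f\|_3\le B,\qquad B\|p\|\le\kappa,\qquad\|p'\|\le\kappa .
\end{equation}
Indeed, measure the coefficients by the norm $\sum|a_{kl}|\rho^{k+l}$. It dominates the norm of $\cG$, the supremum norm on $|x|,|\epsilon|<\rho$, and hence the norm of $\cB_r$ for $r\le r_0:=\rho/3$. A common dilation of $u$ and $v$ does not affect the Jacobian of a map $u\mapsto v$. With $\rho$ small, such a dilation gives the first inequality and makes $\|f\|_3$ and $\|\Phi\|_3$ finite. This fixes $B$, and we then decrease $\rho$.

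Let $\av g$ be the sum of the terms of $g$ that are powers of $h$; thus $\av{\cE g}=0$. The operator $\cE-\sigma$ multiplies the monomial $u^m$ in the $j$-th component of a vector by the integer $k=m_1-m_2+(-1)^j$. Split a vector as $F=F^*+F^\res$, where $F^\res$ collects the terms with $k=0$:
\begin{equation}\label{eq:res}
F^\res=\frac{\av{u_2F_1-u_1F_2}}{2h}\,\sigma u+\frac{\av{u_2F_1+u_1F_2}}{2h}\,u .
\end{equation}
Let $\cR F$ be obtained by applying $(D+k)^{-1}$ to each term of $F^*$. As $1+|m_1-m_2|\le3|k|$,
\begin{equation}\label{eq:gain}
\|\cR F\|+\|\cE\cR F\|\le3M\|F\| .
\end{equation}

Put $W=D+\alpha\cE$ and $Q(v)=(\chi(v_1v_2)-1)\sigma v$. The conjugacy equation is $W\Theta=X(\Theta)$. Using $Dp=pp'$, we find
\begin{equation}\label{eq:defect}
W\Theta-X(\Theta)=p\,\big[(D+\cE-\sigma)\phi+\beta\sigma u-F\big],
\end{equation}
where
\[
F=F(\phi,\beta)=f(u+p\phi)+\int_0^1\partial_vQ(u+sp\phi)\,\phi\,ds-p'\phi-(\chi-1+p\beta)\,\cE\phi .
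\]
The \emph{action} of $\Theta$ is the integral $\frac1{2\pi i}\oint v_2\,dv_1$ over the image of the loop $\vartheta\mapsto e^{i\vartheta\sigma}u$. It equals
\begin{equation}\label{eq:action}
\av{\Theta_2\,\cE\Theta_1}=h+p\av{u_2\phi_1+u_1\phi_2}+p^2\av{\phi_2\,\cE\phi_1}.
\end{equation}
We impose the three equations
\begin{equation}\label{eq:three}
(D+\cE-\sigma)\phi^*=F^*,\qquad
\phi^\res=-\frac{p\av{\phi_2\,\cE\phi_1}}{2h}\,u,\qquad
\beta=\frac{\av{u_2F_1-u_1F_2}}{2h}.
\end{equation}
The second of them makes the action equal to $h$. The numerators have no constant term, so the division by $h$ is possible and preserves their norms. By \eqref{eq:R}, the equations \eqref{eq:three} say that $w=(\phi,\beta)$ is a fixed point of
\[
\cT w=\Big(\cR F-\frac{p\av{\phi_2\,\cE\phi_1}}{2h}\,u,\ \ \frac{\av{u_2F_1-u_1F_2}}{2h}\Big).
\]

\begin{lemma}\label{lem:contraction}
If $\kappa$ is small enough, depending only on $M$, then $\cT$ is a $\frac12$-contraction of the ball $\|w\|:=\|\phi\|+\|\cE\phi\|+\|\beta\|\le8MB$.
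\end{lemma}

\begin{proof}
On the ball, $\|p\phi\|$ and $\|p\beta\|$ are at most $8M\kappa\le1$, so the components of $u+sp\phi$ have norm at most $2$. Substituting them into a series $g$, or into its first or second derivatives, gives a result of norm $O(\|g\|_3)$. Now $\|Q\|_3\le6\kappa$. Hence \eqref{eq:small} shows that each of the four terms of $F$ is Lipschitz on the ball with constant $O(\kappa)$, and so is $p\av{\phi_2\cE\phi_1}$. The implied constants depend only on $M$. By \eqref{eq:gain}, $\cT$ has Lipschitz constant $O(\kappa)\le\frac12$. Finally $\|\cT0\|\le4MB$, so the ball is preserved.
\end{proof}

Let $\hat w$ be the fixed point over $\cG$ and $w_\pm$ the one over $\cB_{r_0}$. The latter restricts to the fixed point over $\cB_r$ for each $r\le r_0$. The equations \eqref{eq:three} are invariant under dilation, and they determine a formal solution recursively by total degree in $(u,x,\epsilon)$. So $\hat w$ does not depend on $\eta$ or on the sign.

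\subsection{Step 3: Conjugacy and transverse symplecticity}

{\itshape We show that each fixed point satisfies $W\Theta=X(\Theta)$ and $\det\partial_u\Theta=1$.}

\medskip
The identities below are read coefficient by coefficient in $u$. Write $\phi^\res=\mu(h)u$. By \eqref{eq:res}, \eqref{eq:defect} and \eqref{eq:three},
\[
W\Theta=X_{\tilde H}(\Theta)+\gamma(h)\,u
\]
for some series $\gamma$. Apply $D$ to the identity $\av{\Theta_2\cE\Theta_1}=h$. Since $W$ commutes with $\cE$ and $\av{\cE g}=0$, we get
\begin{align*}
0=\av{W(\Theta_2\,\cE\Theta_1)}&=\av{W\Theta_2\cdot\cE\Theta_1-W\Theta_1\cdot\cE\Theta_2}\\
&=-\av{\cE(\tilde H\circ\Theta)}+\gamma\av{u_2\Theta_1+u_1\Theta_2}=2h\,(1+p\mu)\,\gamma .
\end{align*}
As $\|p\mu\|\le\frac12$, this gives $\gamma=0$.

Let $\Delta=\det\partial_u\Theta$. The bilinear identity $\av\Delta=\partial_h\av{\Theta_2\cE\Theta_1}$ is immediate on monomials, and gives $\av\Delta=1$. Both $X$ and $\alpha\sigma u$ have zero divergence, so $W\Delta=0$ by Liouville's formula. Suppose that $\Delta\neq1$, and let $au^m$ be a non-zero term of lowest degree in $\Delta-1$. Then $k=m_1-m_2\ne0$ and $(D+k)a=k(1-\alpha(0))a$. By \eqref{eq:R}, $\|a\|\le M\|1-\alpha(0)\|\,\|a\|=O(\kappa)\|a\|$, which is impossible for small $\kappa$. Hence $\Delta=1$.

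The map $u\mapsto e^{\sigma I\beta(h)}u$, with $I\beta=\int_0^x\beta\,dx$, preserves $h$ and has Jacobian $1$. It sends the solutions of \eqref{eq:model} to those of $p\frac{du}{dx}=\alpha\sigma u$. Therefore
\begin{equation}\label{eq:Psi}
\Psi=\Phi\circ\Theta\big(e^{\sigma I\beta(h)}u\big)
\end{equation}
is a transversely symplectic normalization, equal to $\psi^{(0)}:=\Phi(u,0,\epsilon)$ at $x=0$.

Take $\sU=\{|u_1|,|u_2|<\frac12\}$. As $I\beta=O(\rho)$ and $p\phi=O(\rho^2)$, for small $\rho$ the map \eqref{eq:Psi} is defined, bounded and injective on $\sU$, and is a Lipschitz function of $w$ for the supremum norm. We call it $\hat\Psi$ for $w=\hat w$ and $\Psi_\pm$ for $w=w_\pm$. In the formal case the substitution makes sense because $I\beta$ and $p\phi$ vanish at $x=\epsilon=0$.

\subsection{Step 4: Comparison of the two transformations}

{\itshape Write $\hat\Psi=\sum\psi_{kl}(u)x^k\epsilon^l$ and $\sV=\{q:\ K|q|<r_0,\ q\in\Omega^\circ_{K|q|}\}$. We prove that for $u\in\sU$, $q\in\sV$ and all $N$,}
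\begin{equation}\label{eq:gevrey}
|\psi_{kl}|\le CL^{k+l}(k+l)!,\qquad
\Big|\Psi_\pm-\sum_{k+l<N}\psi_{kl}\,x^k\epsilon^l\Big|\le CL^NN!\,|q|^N .
\end{equation}

Here $C$ denotes constants independent of $N\geq 1$ and $q$. Let $w_N=(\phi_N,\beta_N)$ be the part of $\hat w$ of degree $<N$ in $(x,\epsilon)$. We regard its coefficients as bounded functions on the bidisc $\sP_N=\{|x|,|\epsilon|<\rho/N\}$. Since $(\rho/N)^n\le\rho^n/n!$ for $n\le N$, we have $\|w_N\|\le\|\hat w\|$ and $\|D\phi_N\|\le\|D\hat\phi\|$. So $w_N$ satisfies the equations \eqref{eq:three} on $\sP_N$ with errors $e_1,e_2,e_3$ (left side minus right side) of norm at most $C$.

These errors vanish to order $N$ at $x=\epsilon=0$. Indeed, reduction modulo $(x,\epsilon)^N$ is a continuous homomorphism commuting with $D$, both on $\cG$ and on bounded holomorphic functions on $\sP_N$, and it does not distinguish $w_N$ from $\hat w$.

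Likewise, the map $\Psi_N$ obtained from $w_N$ by \eqref{eq:Psi} is holomorphic and bounded by $C$ on $\sU\times\sP_N$, and it agrees with $\hat\Psi$ in degrees $<N$. Cauchy's inequalities with $N=k+l+1$, together with $N^N\le e^NN!$, give the first estimate.

For the second, put $r=K|q|$ and $\nu=3rN/\rho$. By Lemma~\ref{lem:domain}(a), $\Omega_r$ lies over $\nu\sP_N$. The homogeneous part of degree $n$ of $\Psi_N$ is therefore at most $C\nu^n$ at $q$.
\begin{itemize}
\item[--] If $\nu\ge\frac12$, the left side of the second estimate is at most $C+C\sum_{n<N}\nu^n\le3C(2\nu)^N$.
\item[--] If $\nu<\frac12$, the Schwarz lemma, applied to each coefficient, gives $\|e_j\|\le C\nu^N$ over $\cB_r$. As $w_N-\cT w_N=(\cR e_1+e_2,\,e_3)$, Lemma~\ref{lem:contraction} yields
\[
\|w_N-w_\pm\|\le2\,\|w_N-\cT w_N\|\le C\nu^N\quad\text{over }\cB_r .
\]
Thus $|\Psi_\pm-\Psi_N|\le C\nu^N$ at $q$. The terms of $\Psi_N$ of degree $\ge N$ add up to at most $2C\nu^N$.
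\end{itemize}
In both cases the bound is a constant times $(6KN|q|/\rho)^N$, which proves \eqref{eq:gevrey}.

\subsection{End of the proof}

Take $\delta_\epsilon\ll\delta_x<r_0/(2K)$. For $z>0$ we have $z\cdot\Omega^\circ_r=\Omega^\circ_{zr}$. Lemma~\ref{lem:domain}(c) therefore gives
\begin{equation}\label{eq:cone}
z\cdot q\in\sV\qquad\text{for all }0<z\le2\text{ and all }q\in\sXE_\pm\text{ with }p\ne0 .
\end{equation}

\paragraph{(i)}
Divide $\hat\Psi$ by $p$, using $x^k=x\epsilon^{k-1}+p\sum_{i+j=k-2}x^i\epsilon^j$ for $k\ge1$. Each coefficient of degree $n$ in $\hat\psi^{(1)}$ or in the quotient is a sum of at most $n+1$ coefficients $\psi_{kl}$ with $k+l\le n+2$. The bounds follow from \eqref{eq:gevrey}.

\paragraph{(ii)}
Only the assertions on continuity remain. Let $q_n\in\sXE_\pm$ be points with $p\neq0$ whose projections tend to $(x_*,\epsilon_*)$. There are three cases, and in each the convergence is uniform in $u$.
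\begin{itemize}
\item[--] If $p(x_*,\epsilon_*)\ne0$, then $d$ and $s$ stay bounded in \eqref{eq:p}, so $t_n$ stays at a bounded distance from $\{0,T\}$. A subsequence converges in one of the two charts of $\Omega_{r_0}$, where $\Psi_\pm$ is continuous.
\item[--] If $x_*=\epsilon_*=0$, then $\Psi_\pm\to\psi_{00}$ by \eqref{eq:gevrey} with $N=1$.
\item[--] If $\epsilon_*\ne0$ and $x_*\in\{0,\epsilon_*\}$, then $p\phi\to0$ and $|s|\to\infty$. By \eqref{eq:p}, $I\beta$ differs by $O(1/|s|)$ from $0$, respectively from $\int_0^\epsilon\beta\,dx$. The latter is an integral over a whole line, and is holomorphic in $\epsilon$.
\end{itemize}
So $\Psi_\pm$ extends continuously to the closure of $\sXE_\pm$ in $\Omega_{r_0}\cup\{p=0\}$, and this closure is compact. Uniform continuity and the convergence as $\epsilon\to0$ follow.

\paragraph{(iii)}
Let $|\arg(\pm\epsilon)|<\pi-\eta$ and $0<K|\epsilon|<r_0$. A line through $T/2$ with an allowed direction keeps a distance at least $\pi/(M|\epsilon|)$ from $0$ and $T$, so its two ends lie in $\sV$. Letting $x\to\epsilon$ along it in \eqref{eq:gevrey}, we see that
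\[
\psi^{(1)}_\pm:=\big(\Psi_\pm(u,\epsilon,\epsilon)-\psi^{(0)}(u,\epsilon)\big)/\epsilon
\]
has the Gevrey-1 expansion $\hat\psi^{(1)}$ on a sector of opening greater than $\pi$. It is thus the Borel sum of $\hat\psi^{(1)}$, and it extends continuously to $\epsilon=0$. Similarly, $\sV\cap\{\epsilon=0\}$ consists of two sectors of opening greater than $\pi$ containing the petals, so $\Psi_\pm(u,x,0)$ is the pair of Borel sums of $\hat\Psi(u,x,0)$.

Now let $\mathbf S_\theta\cdot q\subseteq\sXE_\pm$ and $p\ne0$. By \eqref{eq:cone}, $z\cdot q\in\sV$ for all $z$ in the open disc bounded by $2\mathbf S_\theta$, which contains $z=1$. By \eqref{eq:gevrey} and the expansion of $\psi^{(1)}_\pm$, the function
\[
g(z)=\frac{\Psi_\pm(u,z\cdot q)-\psi^{(0)}(u,z\epsilon)-zx\,\psi^{(1)}_\pm(u,z\epsilon)}{z^2\,p(x,\epsilon)}
\]
satisfies the hypothesis of Theorem~\ref{thm:NS} on this disc, with $g_n=\sum_{k+l=n}\tilde\psi^{(kl)}x^k\epsilon^l$. The conclusion at $z=1$ is \eqref{eq:laplace}.

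Finally, let $P$ be a differential polynomial. After clearing denominators, its coefficients are holomorphic. For small $c>0$, the set $\sV$ contains the open cone
\[
|x/\epsilon-\tfrac12|<c,\qquad|\arg(\pm\epsilon)|<\tfrac{3\pi}4,\qquad0<|\epsilon|<c,
\]
taken around the points $t=T/2$. On a slightly smaller cone, Cauchy's inequalities extend \eqref{eq:gevrey} to the derivatives of $\Psi_\pm$. So $P(\Psi_\pm)$ has the Gevrey-1 expansion $P(\hat\Psi)$ there. If $P(\Psi_\pm)=0$, every homogeneous part of $P(\hat\Psi)$ vanishes on an open set, and $P(\hat\Psi)=0$. If $P(\hat\Psi)=0$, then Theorem~\ref{thm:NS}, applied on each line $x/\epsilon=\mathrm{const}$, shows that $P(\Psi_\pm)$ vanishes on an open set. It then vanishes identically, because $\Omega_{r}^\circ\cap\{\epsilon\ne0\}$ is connected for every $r$. Theorem~\ref{thm:main} is proved. \qed

\begin{remark}\label{rem:sharp}
If a system has some formal transversely symplectic normalization $\hat\Psi'$ whose coefficients $\psi^{(0)}$ and $\hat\psi^{(1)}$ are both analytic, then our $\hat\Psi$ has this property too. Indeed, $S=\hat\Psi^{-1}\circ\hat\Psi'$ preserves the formal vector field $D+\chi\cE$, and hence its semisimple part $\cE$. So $S=(s_1u_1,s_2u_2)$ with $s_j=s_j(h,x,\epsilon)$. Symplecticity gives $s_1s_2=1$, and the conjugacy equation then gives $DS=0$. Thus $S$ equals its restriction to $x=0$, which is analytic. It follows that $\hat\Psi=\hat\Psi'\circ S^{-1}$ is analytic on $x=\epsilon$.
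\end{remark}

\begin{remark}\label{rem:siegel}
The construction of $\Theta$ in Steps 2 and 3 uses only \eqref{eq:R}, \eqref{eq:small}, the relation $Dp=pp'$ and the fact that $X$ is Hamiltonian. It therefore also proves Theorem~\ref{thm:siegel}. After a linear symplectic change of $y$ and division of $H$ by a constant, $X_H(y,0,0)=\sigma y+O(|y|^2)$. Let $\cA$ be the bounded holomorphic functions on a bidisc in $(x,\epsilon)$, and replace $(D,p,p',\chi,f)$ by $(0,1,0,1,X_H-\sigma y)$. A dilation of $y$ and a small bidisc ensure \eqref{eq:small}. We obtain a symplectic $\Theta$ that pulls $X_H$ back to $\alpha(h)\sigma u$, so $H\circ\Theta$ is a function of $(h,x,\epsilon)$.
\end{remark}

\end{document}
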